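\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Pstar}{\mathsf{P^*_e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Sharp Decay Exponents for Binary Hypothesis Testing on Trees with Finite Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary hypothesis testing on a complete $k$-ary tree with $n$ leaves, where each leaf sees an independent sample and each node passes one of $m$ symbols to its parent. Writing the smallest error probability at the root as $\exp(-n^{\rho})$, Kanoria and Montanari asked for the value of $\rho$ and for its behavior when $m$ is large. We prove that $\rho=\log_k\left(k-\frac{k-1}{m}\right)$ whenever $m\geq4$ divides $k-1$. For all other parameters we show that this formula holds up to a small explicit error. In particular, $1-\rho\sim\frac{k-1}{km\ln k}$ as $m\to\infty$, for every $k\geq2$. The converse uses oppositely sorted sequences, as Berg, Ordentlich and Shayevitz do for deterministic finite-memory tests, and rests on a sharp inequality between areas in the plane.
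\end{abstract}

\section{Introduction}
Consider a complete $k$-ary tree of height $t$, with $n=k^t$ leaves. The leaves observe independent samples from a finite alphabet, distributed according to $p_0$ under hypothesis $\mathcal H_0$ and according to $p_1$ under hypothesis $\mathcal H_1$. We assume that $p_0\neq p_1$, that both have full support, and that the hypotheses are equally likely. Every node $u$ produces a message $Y_u$ that takes at most $m$ values. A leaf computes it from its sample, and a node with children $c_1,\ldots,c_k$ computes
\begin{align}
Y_u=f_u(Y_{c_1},\ldots,Y_{c_k}).
\end{align}
The message of the root is binary and serves as the decision. A \emph{strategy} is a choice of all the rules $f_u$. These may be randomized and may differ from node to node.

Let $\Pstar(t)$ be the smallest error probability of any strategy. Our subject is the power of $n$ that governs its decay,
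\begin{align}
\overline\rho(k,m)&=\limsup_{t\to\infty}\tfrac1t\log_k\left(-\ln\Pstar(t)\right),\\
\underline\rho(k,m)&=\liminf_{t\to\infty}\tfrac1t\log_k\left(-\ln\Pstar(t)\right).
\end{align}
Throughout, $k,m\geq2$ and $M\triangleq m-1$. We write $\mathbb P_i$ for probability under $\mathcal H_i$.

\subsection{Related work}
Testing with finite messages was first studied on a line of nodes, where it is the finite-memory problem of Cover~\cite{cover} and of Hellman and Cover~\cite{hc}. Tay, Tsitsiklis and Win showed that the error decays subexponentially on a line~\cite{tandem} and exponentially on trees of bounded height~\cite{height}.

The work closest to ours is that of Kanoria and Montanari~\cite{km}, whose model we use. For $m=2$ they proved that $k^{\overline\rho}\leq(k+1)/2$, by tracking the product of the two error exponents of each node. Majority voting attains this bound when $k$ is odd. For even $k$, Zhang et al.~\cite{zhang} attained $\sqrt{k(k+2)}/2$, and they also analyzed a scheme with larger alphabets. For $m\geq3$, Kanoria and Montanari gave a scheme with $k^{\rho}=k-k/m$. Their converse for $m\geq3$ has the form $\rho\leq1-e^{-Cm}$, and it covers strategies in which all internal nodes apply the same irreducible rule. The first open problem in their paper is to compute the optimal exponent as a function of $k$ and $m$, and they point out that even its behavior for large $m$ is unknown. We are not aware of any $m\geq3$ for which it has been computed.

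A related argument is the converse of Berg, Ordentlich and Shayevitz~\cite{bos} for deterministic finite-state machines. They sort the state probabilities in decreasing order under one hypothesis and in increasing order under the other. A deterministic machine cannot create a transition that is less likely than an input symbol, so neither sequence can change quickly. The two sequences therefore cross at a probability that is not too small, and this probability bounds the error. We also use two oppositely sorted sequences, treat them as a single staircase in the plane, and follow this staircase up the tree.

Finally, we measure staircases by the area beneath them. For convex sets, the square root of this area satisfies the triangle inequality. This is the reversed Brunn--Minkowski inequality~\cite{kt,fillastre}, whose planar case we derive below. Lemma~\ref{lem:count} is related to Lech's inequality for monomial ideals~\cite{lech}. Lemma~\ref{lem:caps}, which yields the sharp constant, is new to our knowledge.

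\section{Main Result}
Define
\begin{align}
\lambda_0\triangleq k-\frac{k-1}{m}=\frac{kM+1}{m},\qquad L\triangleq\max_{i,x}\ln\frac1{p_i(x)}.
\end{align}
\begin{theorem}\label{thm:converse}
Let $\lambda=\lambda_0$ if $k\geq4$ and $m\geq4$, and let $\lambda=\lambda_0+\frac1{4m^2}$ otherwise. Then for all $t\geq1$,
\begin{align}
\Pstar(t)\geq\tfrac12\exp\left(-2L\lambda^t\right).
\end{align}
\end{theorem}
The next theorem shows that this bound is attained, or nearly so.
\begin{theorem}\label{thm:direct}
Let $\lambda=\lambda_0$ if $m$ divides $k-1$, and let $\lambda=\lambda_0-\frac1m\min\{1,3\sqrt{k/m}\}$ otherwise. There is a constant $c=c(k,m,p_0,p_1)>0$ such that for all $t\geq1$,
\begin{align}
\Pstar(t)\leq\exp\left(-c\lambda^t\right).
\end{align}
\end{theorem}
Comparing the two theorems gives the following.
\begin{corollary}\label{cor}
If $m\geq4$ divides $k-1$, then
\begin{align}
-\ln\Pstar(t)=\Theta(n^{\rho}),\qquad\rho=\log_k\left(k-\frac{k-1}m\right).
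\end{align}
For every fixed $k\geq2$, both $\overline\rho$ and $\underline\rho$ equal
\begin{align}
1-\frac{k-1}{km\ln k}+O(m^{-3/2})\quad\text{as }m\to\infty.
\end{align}
\end{corollary}
For example, with five children and four messages, the logarithm of the optimal error grows by a factor of $4$ per level. The scheme of~\cite{km} guarantees $15/4$. On binary trees with large alphabets, the optimal value of $1-\rho$ is asymptotically half of the value guaranteed by that scheme.

The exact formula also holds for $m=2$ and odd $k$, by~\cite{km}. Two cases are not determined exactly. When $m=3$ divides $k-1$, we only show that $k^{\underline\rho}$ and $k^{\overline\rho}$ lie in $[\lambda_0,\lambda_0+\frac1{36}]$. When $m$ does not divide $k-1$, we only have the interval given by the two theorems. Its length is $o(k-\lambda_0)$ as $k+m\to\infty$.

\section{Achievability}
We first produce a reliable bit, then describe a general rounding step, and finally choose its parameters.

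\subsection{Producing a Reliable Bit}
Let $\tau=(\sqrt5-1)/2$. Since $p_0\neq p_1$, a leaf can send a randomized bit whose mean is below $\tau$ under $\mathcal H_0$ and above $\tau$ under $\mathcal H_1$. Following Valiant~\cite{valiant}, alternate levels of AND and OR gates, each reading two children. Two such levels map the mean $z$ to $1-(1-z^2)^2$. Iterating this map sends every $z<\tau$ to $0$ and every $z>\tau$ to $1$. Hence both error probabilities can be made as small as we wish at a height that does not depend on $t$.

\subsection{Adding and Rounding}
Let $R\in(0,M]$ be a multiple of $1/k$. We say that a message $Y\in\{0,\ldots,M\}$ has \emph{type} $(R,g)$ if for all $j$,
\begin{align}
\mathbb P_0(Y=j)\leq e^{-jg},\qquad\mathbb P_1(Y=j)\leq e^{-(R-j)g}.
\end{align}
A sufficiently reliable bit, sent as $0$ or $M$, has type $(M,g)$ with $g$ as large as we wish.

As in~\cite{km}, a node adds its incoming messages and rounds the sum $\sigma$. For a cell width $w>0$, it sends $\min\{M,\lfloor\sigma/w\rfloor\}$. Let $R'=kR/w-1$. If $w$ is an integer, we may instead take the larger value $R'=(kR+1)/w-1$.

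Suppose that the children have type $(R,g)$, and that $R'\in(0,M]$ is a multiple of $1/k$. A tuple with sum $\sigma$ has probability at most $e^{-\sigma g}$ under $\mathcal H_0$ and at most $e^{-(kR-\sigma)g}$ under $\mathcal H_1$. If the tuple is mapped to $j$, then $\sigma\geq jw$. If also $j<M$, then $\sigma<(j+1)w$, and $\sigma\leq(j+1)w-1$ for integer $w$. In both cases $kR-\sigma\geq(R'-j)w$. There are $m^k$ tuples, and $j$ and $R'-j$ are at least $1/k$ whenever they are positive. Thus, for large $g$, the new message has type
\begin{align}
(R',\;wg-k^2\ln m).\label{eq:step}
\end{align}

\subsection{Proof of Theorem~\ref{thm:direct} - Choosing the Cells}
If $m$ divides $k-1$, then $w=\lambda_0$ is an integer, and $R=M$ gives $R'=M$. We use this width at every level.

In general, we use a cycle of $T+1$ levels that starts from $R=M$. The first $T$ levels use the integer width $w=k$, and each of them lowers $R$ by $1-1/k$. The last level uses $w=kR/m$, which restores $R=M$. The product of the widths in a cycle is
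\begin{align}
\Lambda=k^{T+1}(1-\nu),\qquad\nu=\frac{1+T(1-1/k)}m.
\end{align}
The choice $T=0$ gives $\Lambda=\lambda_0-1/m$. If $m>9k$, take $T+1=\lceil\sqrt{m/k}\rceil$, so that $\nu\leq(T+1)/m\leq1/2$. Since $\ln(1-\nu)\geq-\nu-\nu^2$,
\begin{align}
\Lambda^{\frac1{T+1}}&\geq k-\frac{k(\nu+\nu^2)}{T+1}\nonumber\\
&\geq\lambda_0-\frac1{m(T+1)}-\frac{k(T+1)}{m^2}\nonumber\\
&\geq\lambda_0-\frac3m\sqrt{\frac km}.
\end{align}

In each case, \eqref{eq:step} shows that a cycle of $\ell$ levels multiplies $g$ by at least $\lambda^\ell$ and then subtracts a constant. If $\lambda>1$ and the initial $g$ is large enough, we obtain type $(M,g)$ with $g=\Omega(\lambda^t)$ at height $t$. Levels left over after the last full cycle forward the message of one child. The root decides $\mathcal H_1$ if its value is nonzero, and errs with probability at most $Me^{-g}$. This proves the theorem for large $t$. Small $t$, and the case $\lambda=1$, are covered by $\Pstar(t)\leq1/2$.\hfill$\square$

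\section{Converse}
In~\cite{bos}, the steps of the sorted sequences are bounded by the cost of one input symbol. On a tree, the inputs are messages whose costs are themselves unknown, so we bound all the costs together by induction. We first attach a staircase to every node. We then show that each staircase contains a convex set of small norm, and that this norm grows by a factor of at most $\lambda$ per level.

\subsection{From strategies to staircases}
Let $Q=[0,\infty)^2$. A \emph{staircase} with $r$ \emph{generators} is a set
\begin{align}
U=\bigcup_{i=1}^r\left((a_i,b_i)+Q\right),
\end{align}
where $0=a_1<\cdots<a_r$ and $b_1>\cdots>b_r=0$. Sums of sets are Minkowski sums. For a set $V\subseteq Q$ with $Q\setminus V$ bounded, define
\begin{align}
|V|\triangleq\sqrt{2\,\mathrm{area}(Q\setminus V)}.
\end{align}
Note that larger sets have smaller $|V|$.

The next lemma resembles the principle in~\cite{bos}. Its first step, the optimality of likelihood-ratio quantizers, is standard~\cite{tsitsiklis,km}.

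\begin{lemma}\label{lem:stair}
There are staircases $U_u$, one for each node and each with at most $m$ generators, such that:
\begin{enumerate}
\item $U_u\supseteq\{(a,b)\in Q:a+b\geq2L\}$ for every leaf $u$;
\item $U_u\supseteq U_{c_1}+\cdots+U_{c_k}$ if $u$ has children $c_1,\ldots,c_k$;
\item $\Pstar(t)\geq\frac12\exp(-|U_{\mathrm{root}}|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an optimal strategy and visit the nodes from the leaves upward. At a node $u$, hold all other rules fixed. By conditional independence, sending $y$ on input $x$ contributes $\mathbb P_0(x)\gamma_0(y)+\mathbb P_1(x)\gamma_1(y)$ to the error, where $\gamma_0,\gamma_1$ do not depend on $f_u$. Replace $f_u(x)$ by the first minimizer of this expression. The likelihood ratios $\mathbb P_1(x)/\mathbb P_0(x)$ that are mapped to a given message then form an interval. Discard unused messages, label the rest $1,2,\ldots$ in the order of their intervals, and adjust the parent's rule accordingly.

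The resulting strategy is optimal and deterministic, and the likelihood ratio of every message increases with its label. The likelihood ratio of a tuple of messages is a product, so every internal rule is nondecreasing in each argument.

Let $U_u$ have the generators
\begin{align}
(a_i,b_i)=\left(-\ln\mathbb P_0(Y_u\geq i),\,-\ln\mathbb P_1(Y_u\leq i)\right).
\end{align}
At a leaf, all these coordinates are at most $L$. Hence $(0,L)$ and $(L,0)$ belong to $U_u$, which gives the first claim. If $f_u(i_1,\ldots,i_k)=i$, monotonicity gives
\begin{align}
\mathbb P_0(Y_u\geq i)&\geq\textstyle\prod_j\mathbb P_0(Y_{c_j}\geq i_j),\\
\mathbb P_1(Y_u\leq i)&\geq\textstyle\prod_j\mathbb P_1(Y_{c_j}\leq i_j).
\end{align}
Thus every sum of generators of the children lies in $U_u$.

If the root is constant, its error is $1/2$. Otherwise its two error probabilities are $e^{-a_2}$ and $e^{-b_1}$, and $\min\{a_2,b_1\}^2\leq2a_2b_1=|U_{\mathrm{root}}|^2$.
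\end{proof}

\subsection{Areas and the number of messages}
A \emph{polygon} is the convex hull of a staircase. For $s\in\mathbb R$, let
\begin{align}
\phi_s(a,b)=e^sa+e^{-s}b,\qquad\Delta_s=\{z\in Q:\phi_s(z)\geq1\}.
\end{align}
A \emph{monotone path} is a polygonal path whose edge vectors are $(x_j,-y_j)$ with $x_j,y_j\geq0$. An edge with $x_jy_j>0$ can be written as $(x_j,y_j)=\ell_j(e^{-s_j},e^{s_j})$, and we call $s_j$ its \emph{direction}. To a monotone path $\Gamma$ we associate the polygon
\begin{align}
G(\Gamma)=\textstyle\sum_j\ell_j\Delta_{s_j},
\end{align}
where horizontal and vertical edges are omitted. The Minkowski sum of polygons merges their edges in order of slope. Hence every polygon equals $G$ of its own boundary between the axes. We regard polygons as vectors in the space of formal linear combinations of the $\Delta_s$, with
\begin{align}
\ip{\Delta_s}{\Delta_{s'}}=e^{-|s-s'|}.
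\end{align}
This defines an inner product, because $e^{-|s|}$ has a positive Fourier transform.

A monotone path divides its bounding box into a lower and an upper part. Twice their areas are, respectively,
\begin{align*}
\sum_jx_jy_j+2\sum_{i<j}x_iy_j\quad\text{and}\quad\sum_jx_jy_j+2\sum_{i<j}y_ix_j.
\end{align*}
Both $x_iy_j$ and $y_ix_j$ are at least $\ell_i\ell_je^{-|s_i-s_j|}$. Therefore
\begin{align}
2\,\mathrm{area}(\text{either part})\geq\ip{G(\Gamma)}{G(\Gamma)}.\label{eq:box}
\end{align}
Along the boundary of a polygon the directions decrease, and equality holds for the lower part. Thus $|K|^2=\ip KK$ for every polygon $K$, and we use $|\cdot|$ for the norm on the whole space.

We also have $\ip K{\Delta_s}=\min_K\phi_s$, since both sides are additive in $K$ and agree on each $\Delta_{s'}$. Consequently, for polygons,
\begin{align}
K'\subseteq K\quad\Longrightarrow\quad\ip K{K'-K}\geq0.\label{eq:mono}
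\end{align}
Here and below, a difference of polygons is a difference of vectors.

The bound on the number of messages enters only through the next lemma.
\begin{lemma}\label{lem:count}
Let $U$ be a staircase with at most $m$ generators.
\begin{enumerate}
\item If a polygon $K$ is contained in $U$, then $|U|^2\leq\frac Mm|K|^2$.
\item Let $\Gamma$ be a monotone path from the first generator to the last that avoids the interior of $U$, and let $A$ be twice the area beneath it. Then $|U|^2\geq A+|G(\Gamma)|^2/M$.
\end{enumerate}
In particular, $|\conv U|^2\leq\frac Mm|U|^2$.
\end{lemma}
\begin{proof}
For the first claim, cut the boundary of $K$ at the abscissae $a_2,\ldots,a_r$ into $r\leq m$ pieces $\Gamma_i$. The piece $\Gamma_i$ lies in $(a_i,b_i)+Q$. Up to a null set, the lower part of its bounding box therefore lies in $U\setminus K$. These parts lie in disjoint strips, so by \eqref{eq:box} and the triangle and Cauchy--Schwarz inequalities,
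\begin{align}
|K|^2-|U|^2\geq\textstyle\sum_i|G(\Gamma_i)|^2\geq|K|^2/m.
\end{align}

For the second claim, let $\Gamma_i$ be the closure of the part of $\Gamma$ with $a_i<a<a_{i+1}$. There are $r-1\leq M$ such pieces, and $\Gamma_i$ lies at height at most $b_i$. The upper part of its bounding box is thus above $\Gamma$ and outside the interior of $U$. As before,
\begin{align}
|U|^2-A\geq\textstyle\sum_i|G(\Gamma_i)|^2\geq|G(\Gamma)|^2/M.
\end{align}
The last statement follows by taking $\Gamma$ to be the boundary of $\conv U$.
\end{proof}

\subsection{Adding a staircase to a polygon}
By Lemma~\ref{lem:count}, a staircase that contains a polygon of norm $m$ has a convex hull of norm at most $M$. If we could use the polygon of one child and the hulls of the other $k-1$, the total norm would be at most $kM+1=m\lambda_0$, as required. However, $K+U$ need not contain $K+\conv U$. We repair this by cutting caps off $K$. A cap has to be cut only if its reflection fits between $U$ and its hull, and Lemma~\ref{lem:count} limits the room available there.

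\begin{lemma}\label{lem:caps}
Let $K$ be a polygon, let $U$ be a staircase with at most $m$ generators, and let $P=\conv U$. There is a polygon $K^+\subseteq K$ such that $K^++P\subseteq K+U$ and
\begin{align}
|U|^2\geq|P|^2+|K^+|^2-|K|^2+\frac{|P+K-K^+|^2}M.\label{eq:caps}
\end{align}
\end{lemma}
\begin{proof}
If $U=Q$, take $K^+=K$. Otherwise start with $J=K$, and process the bounded edges of $P$ one at a time.

Let $I$ be such an edge, with direction $s$. Its endpoints belong to $U$. Call $x\in J$ \emph{bad} if $x+y\notin J+U$ for some $y\in I$. The bad points form a bounded set. Let $H$ be the supremum of $\phi_s$ over this set, with $H=0$ if it is empty, and put
\begin{align}
J'=J\cap\{\phi_s\geq H\}.
\end{align}
No point of $J$ with $\phi_s>H$ is bad, and $J+U$ is closed. Hence $J'+I\subseteq J+U\subseteq K+U$. Replace $J$ by $J'$ and move to the next edge. Let $K^+$ be the final polygon. Since $P$ is the union of the sets $I+Q$, we have $K^++P\subseteq K+U$.

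Consider a step with $J'\neq J$. It removes a cap $C=J\cap\{\phi_s\leq H\}$, which is bounded by a chord parallel to $I$ and a monotone arc of the boundary of $J$. The arc may include pieces of the axes. We have
\begin{align}
|J'|^2-|J|^2&=2\,\mathrm{area}(C),\label{eq:caparea}\\
J'-J&=G(\text{chord})-G(\text{arc}).\label{eq:capvec}
\end{align}

Let $x$ be bad, and let $y\in I$ be such that $z=x+y\notin J+U$. Then the reflected set $\{z-x':x'\in J\}$ is disjoint from $U$. It meets the line through $I$ in a segment that contains $y$ and neither endpoint of $I$, so this segment lies in $I$. Now let $\phi_s(x)$ tend to $H$, along a sequence for which $z$ converges. Since $H>\min_J\phi_s$, the corresponding chords of $J$ converge to the chord of $C$. In the limit we obtain a point reflection of $C$ that avoids the interior of $U$, has its chord inside $I$, and lies above $I$.

Form a path $\Gamma$ from the boundary of $P$ by replacing each reflected chord with its reflected arc. There is at most one replacement per edge. The path is monotone, joins the extreme generators of $U$, and avoids the interior of $U$. By \eqref{eq:caparea}, twice the area beneath it is $|P|^2+|K^+|^2-|K|^2$. A point reflection preserves the lengths and directions of edges, so \eqref{eq:capvec} gives $G(\Gamma)=P+K-K^+$. The second part of Lemma~\ref{lem:count} now yields \eqref{eq:caps}.
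\end{proof}

What remains is a computation with inner products.
\begin{lemma}\label{lem:add}
Let $U$ be a staircase with at most $m$ generators and $|U|^2\leq mM$. Write $|\conv U|=M-d$, where $d\geq0$ by Lemma~\ref{lem:count}. Let $K$ be a polygon with $|K|\leq X$. Then $K+U$ contains a polygon of norm at most
\begin{enumerate}
\item $X+M+\frac1{4m}$, if $X=m$;
\item $X+M-\left(1-\frac m{X-1}\right)d$, if $X\geq m+1$;
\item $X+M+\frac57d$, if $X=m\geq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a multiple of $\Delta_0$ to $K$ shrinks it as a set, so we may assume that $|K|=X$. Take $P$ and $K^+$ from Lemma~\ref{lem:caps}, and write
\begin{align}
|K^++P|&=X+M+\xi,\\
|K^+-P|&=X-M+\zeta.
\end{align}
The triangle inequality gives $|P+K-K^+|\geq|M-\zeta|$. By the parallelogram law, \eqref{eq:caps} then implies
\begin{multline}
\tfrac12(X+M+\xi)^2+\tfrac12(X-M+\zeta)^2+\tfrac1M(M-\zeta)^2\\
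\leq mM+X^2.
\end{multline}
Expanding and dropping $\xi^2/2$, we get
\begin{align}
(X+M)\xi+(X-m-1)\zeta+\frac{m+1}{2M}\zeta^2\leq0.\label{eq:quad}
\end{align}

If $X=m$, maximizing over $\zeta$ gives $(2m-1)\xi\leq\frac M{2(m+1)}$. Hence $\xi\leq\frac1{4m}$, which is the first claim.

Suppose that $X\geq m+1$. The inequality $|K^++P|\leq|K^+-P|+2|P|$ reads $\zeta\geq\xi+2d$. Substituting this into the linear term of \eqref{eq:quad} gives $(2X-2)\xi\leq-2(X-m-1)d$, which is the second claim.

Finally, suppose that $X=m\geq4$. We may assume that $\beta\triangleq|P|>0$, since otherwise $U=Q$ and $K$ itself suffices. Put
\begin{align*}
E=K^+-K,\quad b=\frac\beta m,\quad Z=P-bK,\quad\kappa=1+\frac3M,
\end{align*}
and let $D=|K^+|^2-|K|^2=2\ip KE+|E|^2$. Since $|K+P|^2=(m+\beta)^2-|Z|^2/b$, we have
\begin{align}
|K^++P|^2-(m+\beta)^2=D+2\ip PE-|Z|^2/b.\label{eq:one}
\end{align}
On the other hand, \eqref{eq:caps} can be written as
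\begin{align}
|U|^2-\frac mM\beta^2\geq D-\frac{2\ip PE-|E|^2}M.\label{eq:two}
\end{align}
Subtract three times the right side of \eqref{eq:two} from the right side of \eqref{eq:one}, and substitute $P=Z+bK$. Since $2\kappa\ip ZE-|Z|^2/b\leq\kappa^2b|E|^2$, the result is at most
\begin{align}
(2\kappa b-4)\ip KE+\left(\kappa^2b-2-\tfrac3M\right)|E|^2.
\end{align}
The first term is nonpositive, by \eqref{eq:mono} and $\kappa b\leq2$. So is the second, because $b\leq M/m$ and $(M+3)^2\leq(2M+3)(M+1)$ for $M\geq3$. Therefore
\begin{align}
|K^++P|^2&\leq(m+\beta)^2+3\left(mM-\tfrac mM\beta^2\right)\nonumber\\
&\leq(2m-1)^2+2(m+1)d,
\end{align}
where we substituted $\beta=M-d$. It follows that $\xi\leq\frac{m+1}{2m-1}d\leq\frac57d$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:converse} for general $k$ and $m$:}
We show by induction that the staircase of every node at height $h$ contains a polygon of norm at most $2L\lambda^h$. The theorem then follows from the third part of Lemma~\ref{lem:stair}. The staircase of a leaf contains $2L\Delta_0$, which has norm $2L$.

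Consider a node at height $h+1$ whose children have staircases $U_1,\ldots,U_k$. Dilate the plane so that the inductive bound for the children equals $m$. We must find a polygon of norm at most $m\lambda$ inside $U_1+\cdots+U_k$. By Lemma~\ref{lem:count}, $|U_j|^2\leq mM$ for every $j$, so Lemma~\ref{lem:add} applies to each child.

Start from a polygon of norm at most $m$ inside $U_1$, and add $U_2,\ldots,U_k$ in turn. By the first part of Lemma~\ref{lem:add}, the norm after adding $U_2$ is at most $2M+1+\frac1{4m}$. This bound is at least $m+1$, so by the second part each later child raises it by at most $M$. The final norm is at most
\begin{align}
kM+1+\frac1{4m}=m\left(\lambda_0+\frac1{4m^2}\right),
\end{align}
as required.

\subsection*{Proof of Theorem~\ref{thm:converse} for $k,m\geq4$:}
We use the same induction, with the children in a particular order. Write $|\conv U_j|=M-d_j$, and number the children so that $d\triangleq d_2$ is the smallest of $d_2,\ldots,d_k$. By the third part of Lemma~\ref{lem:add}, the norm after adding $U_2$ is at most
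\begin{align}
X_2=2M+1+\tfrac57d.
\end{align}
Since $1-\frac m{X_2-1}\geq1-\frac m{2M}\geq\frac13$, the second part bounds the norm after adding $U_3$ by
\begin{align}
X_3=3M+1+\left(\tfrac57-\tfrac13\right)d.
\end{align}
Since $1-\frac m{X_3-1}\geq1-\frac m{3M}\geq\frac59$, the norm after adding $U_4$ is at most
\begin{align}
4M+1+\left(\tfrac57-\tfrac13-\tfrac59\right)d\leq4M+1.
\end{align}
Each remaining child raises this bound by at most $M$. The final norm is at most $kM+1=m\lambda_0$, which completes the proof.\hfill$\square$

\end{document}
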